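\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sour}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\Rd}{\mathbf R}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
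\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The exact range of the Van Est isomorphism\\ for homogeneous cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabrera and Drummond proved that the Van Est map on the $k$-homogeneous cochains of a VB-groupoid is an isomorphism in cohomology up to the connectivity of the source fibers. We enlarge this range, point by point, by the depth of a Koszul complex built from the core anchor. The resulting condition, together with a period condition in the top degree, is sufficient for the Van Est theorem. It is also necessary if the theorem is to persist under passage to action groupoids. We give applications to representations up to homotopy and to differential forms. For instance, Spencer operators of degree $q$ integrate on any source-connected groupoid whose orbits of codimension less than $q$ have dense union.
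\end{abstract}

\tableofcontents

\section{Introduction}

Differentiating cochains at the units relates the cohomology of a Lie groupoid $\G\toto M$ to that of its Lie algebroid $\g$. Call a cochain map \emph{$n$-connected} if it induces isomorphisms in degrees $\le n$ and an injection in degree $n+1$. Extending work of Van Est \cite{vE} and Weinstein--Xu \cite{WX}, Crainic \cite{Cr} showed that the Van Est map is $p_0$-connected when all source fibers are homologically $p_0$-connected. Cabrera and Drummond \cite{CD} deduced the same range for the map
\[
\VE_k: C_k^\bullet(\V)\longrightarrow CE_k^\bullet(\vv)
\]
on the $k$-homogeneous cochains of a VB-groupoid $\V$ over $\G$ with VB-algebroid $\vv$. Their result covers $2$-term representations up to homotopy \cite{AS} and differential forms \cite{AC}.

The theory has since been extended to derived stacks \cite{Nu} and to higher Lie groupoids \cite{CdH}, and the linear case has been revisited in \cite{Ob}. To our knowledge, the range available for $\VE_k$ is still that of \cite{CD}. In this paper we determine the optimal one.

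Two simple situations show what is missing. First, let $G$ be a Lie group and $\V=G\times\R^k$ the product group. Then $\VE_k$ is the Van Est map of $G$ shifted by $k$, so the theorem holds $k$ degrees further than predicted. Second, consider the family of groups contracting $SU(2)$ to the double cover of the Euclidean group of the plane. The special fiber retracts to a circle, so the known theorems give $0$-connectedness. In fact the Van Est map is $1$-connected, and it is not $2$-connected although no fiber has homology in degree two (Example \ref{ex:su2}).

Both phenomena are governed by one inequality. The core anchor $\partial:C\to E$ of $\V$ defines a Koszul complex of vector bundles over $M$,
\[
K_k:\qquad S^kE^*\longrightarrow S^{k-1}E^*\otimes C^*\longrightarrow\cdots\longrightarrow\Lambda^kC^* .
\]
Let $\cS^j$ be the cohomology sheaves of its smooth sections, and $\delta(x)$ its depth at $x$. Let $\cH_i$ be the sheaf with stalks $\tilde H_i(\sour^{-1}(x);\R)$, and $\beta(x)$ the first degree in which this reduced homology is non-zero. Our main result, Theorem \ref{main}, says that $\VE_k$ is $n$-connected provided that
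\[
\beta(x)+\delta(x)>n\ \text{ for all }x\in M,\qquad \Hom(\cH_i,\cS^j)=0\ \text{ for }i+j=n .
\]
Moreover, these conditions are \emph{equivalent} to $\VE_k$ being $n$-connected for all pullbacks of $\V$ to action groupoids $\G\ltimes N$, with $N\to M$ a submersion.

Under the hypothesis of \cite{CD}, the range $p_0$ becomes $p_0+k$ if $\partial$ is onto. It becomes $p_0+1$, for every $\V$ and $k$, if a dense set of source fibers is homologically $(p_0+1)$-connected. For $q$-forms it grows by $q-c$ when all orbits have codimension at most $c\le q$. With no hypothesis at all, Propositions \ref{uct} and \ref{ss} give a spectral sequence for the failure of the Van Est theorem in every degree.

The passage to action groupoids cannot be dropped from the converse (Example \ref{ex:rp2}). We do not treat higher or non-Hausdorff groupoids.

The proof uses Crainic's double complex \cite{Cr,LBM} and the homogeneous projections of \cite{CD}. The shift by a Koszul complex goes back to Bott \cite{Bo} (see also \cite{AC3,Il}), and the equivalences of VB-groupoids that we use are of the kind studied in \cite{dHO}. Vanishing theorems for the fiberwise cohomology of a submersion are due to Buchdahl \cite{Bu}, Alcalde Cuesta--Hector \cite{AH} and Crainic \cite{Cr}. Meinrenken \cite{Me} recently gave a direct proof. Proposition \ref{crit} replaces their sufficient conditions by an equivalence, with coefficients in a complex. Among our corollaries, the one on dense sets of fibers is the closest to earlier work, namely to the period criteria in \cite{AH,Cr}.

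\paragraph{Outline of the paper.}
\begin{itemize}
\item Section \ref{sec:main} introduces the depth, computes the fiberwise cohomology of a submersion and proves the main theorem.
\item Section \ref{sec:ex} contains examples and the application to representations up to homotopy.
\item Section \ref{sec:forms} deals with differential forms with coefficients.
\end{itemize}
The one step that needs functional analysis is carried out in the Appendix.

\section{Depth and the Van Est map for VB-groupoids}\label{sec:main}

Manifolds are Hausdorff and second countable, and homology has real coefficients. Sheaves are sheaves of real vector spaces, and $\Hom$ and $\Ext$ are taken in that category. A complex is \emph{$n$-acyclic} if it has no cohomology in degrees $\le n$. The minimum of the empty set is $\infty$. We often use that sheaves of $C^\infty_M$-modules have no higher cohomology on any open set, so that taking sections is exact on them.

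\subsection{The Koszul complex and its depth}

Let $\V\toto E$ be a VB-groupoid over $\G\toto M$. Its scalar multiplications $h_\lambda$ are groupoid morphisms. The complexes $C_k(\V)$ and $CE_k(\vv)$ consist of the cochains on which $h_\lambda^*=\lambda^k$, and their cohomologies are written $H_k(\V)$ and $H_k(\vv)$. They are the images of the projections $\frac1{k!}\frac{d^k}{d\lambda^k}\big|_{0}h_\lambda^*$. Hence a quasi-isomorphism commuting with $h_\lambda^*$ restricts to one on $k$-homogeneous parts \cite[\S2.4]{CD}. We pass freely between normalized and arbitrary cochains, the inclusion being a natural homotopy equivalence.

The core is $C=\ker(\sour_\V)|_M$, and the core anchor is $\partial=\tar_\V|_C:C\to E$. The restriction $\V|_M$ to the units is a VB-groupoid over $M\toto M$. Its fiber $\V_x$ is the action groupoid of $C_x$ translating $E_x$ through $\partial$. The $k$-homogeneous Chevalley--Eilenberg complex of $\V|_M$ is $\Gamma(K_k)$, where
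\[
K_k^j=S^{k-j}E^*\otimes\Lambda^jC^*,\qquad d(f\otimes\omega)=\sum_a D_{\partial c_a}f\otimes c^a\wedge\omega .
\]
Here $c_a$ and $c^a$ are dual frames of $C$ and $C^*$, and $D$ is the directional derivative of polynomials on the fibers of $E$. Writing $\partial_x$ as the sum of an isomorphism and a zero map, the polynomial Poincar\'e lemma gives
\begin{equation}\label{fiber}
H^j(K_k|_x)=S^{k-j}(\coker\partial_x)^*\otimes\Lambda^j(\ker\partial_x)^* .
\end{equation}

Now let $K$ be any bounded complex of vector bundles over $M$, in non-negative degrees. Let $\cK$ be its complex of sheaves of smooth sections, and $\cS^j$ the cohomology sheaves of $\cK$. For any open $U\ni x$, the cohomology of $\cK$ with supports in $x$ fits into an exact sequence
\begin{equation}\label{loc}
\cdots\to H^j_x(K)\to \cS^j(U)\to\cS^j(U\setminus x)\to H_x^{j+1}(K)\to\cdots .
\end{equation}

\begin{definition}
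Following the usage of commutative algebra, the \emph{depth} of $K$ at $x$ is $\delta(x)=\min\{j: H^j_x(K)\ne0\}$. Its \emph{order of exactness} is
\[
\eps(x)=\min\{j:\ \cS^j\text{ does not vanish on any neighborhood of }x\}.
\]
\end{definition}

For example, if $K=K_0$ is the trivial line bundle and $\dim M>0$, then $\eps=0$ and $\delta=1$.

\begin{lemma}\label{depth}
\begin{enumerate}
\item[(i)] We have $\delta(x)\ge\eps(x)$. The inequality is strict if $\eps(x)$ is finite and $\cS^{\eps(x)}$ has no non-zero section supported at $x$.
\item[(ii)] If $K|_x$ is exact in degrees $<r$, then $\eps(x)\ge r$. If $K^0\to K^1$ is injective on a dense subset of a neighborhood of $x$, then $\eps(x)\ge1$.
\item[(iii)] Suppose that the differential is real analytic near $x$ in some coordinates and frames. Then $\eps(x)$ is the first degree in which the complex $\hat K$ of Taylor series at $x$ is not exact, and $\delta(x)\le\eps(x)+1$.
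\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{loc} with $U$ small. For (ii), exactness at $x$ forces, by induction, the first $r$ differentials to have constant rank near $x$. The complex therefore splits there in degrees $<r$. The second claim of (ii) holds by continuity of sections.

For (iii), smooth germs and formal series are both faithfully flat over analytic germs \cite[Ch.~VI]{Ma}, and the cohomology sheaves of the analytic complex are coherent. This gives the first claim. The second is clear if $\dim M=0$ or $\eps(x)=\infty$. Otherwise put $r=\eps(x)$ and $\varrho=\sum y_i^2$, in coordinates centered at $x$. The function $\varrho$ is not a zero divisor, and it divides every germ that is flat at $x$. By Borel's lemma, $\cK/\varrho\cK$ is the skyscraper at $x$ with stalk $\hat K/\varrho\hat K$. So there is an exact sequence
\[
H^r_x(K)\to H^r(\hat K/\varrho\hat K)\to H^{r+1}_x(K).
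\]
The middle term contains $H^r(\hat K)/\varrho H^r(\hat K)$, which is non-zero by Nakayama's lemma.
\end{proof}

\subsection{Fiberwise cohomology of a submersion}

Let $\pi:P\to M$ be a surjective submersion and let $\omega_\pi=\pi^!\R_M$ be its relative dualizing complex \cite[Ch.~III]{KS}. Define $\cA$ by the triangle of the trace map,
\[
\cA\longrightarrow \Rd\pi_!\,\omega_\pi\longrightarrow\R_M\xrightarrow{+1},
\]
and let $\cH_i$ be the cohomology sheaf of $\cA$ in degree $-i$. By base change and Poincar\'e duality, its stalk at $x$ is $\tilde H_i(\pi^{-1}(x))$. Its local sections arise by pushing cycles into nearby fibers. We put
\[
\beta(x)=\min\{i:\tilde H_i(\pi^{-1}(x))\neq0\}.
\]

Let $\Omega(\pi,K)$ be the total complex of fiberwise differential forms on $P$ with values in $\pi^*K$, and set
\[
R(\pi,K)=\Omega(\pi,K)/\pi^*\Gamma(K).
\]
The cochain map $\pi^*$ has a continuous $C^\infty(M)$-linear left inverse, also a cochain map: pull back along local sections of $\pi$ and glue with a partition of unity. Thus $R(\pi,K)$ is a complex of Fr\'echet spaces, and $\pi^*$ is $n$-connected exactly when $R(\pi,K)$ is $n$-acyclic. Restricting to open subsets of $M$ makes $R(\pi,K)$ a complex of sheaves of $C^\infty_M$-modules.

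\begin{proposition}\label{uct}
There are exact sequences
\begin{equation}\label{eq:uct}
0\to\bigoplus_{i+j=m-1}\Ext^1(\cH_i,\cS^j)\to H^m(R(\pi,K))\to\bigoplus_{i+j=m}\Hom(\cH_i,\cS^j)\to0,
\end{equation}
compatible with restriction to open subsets $P'\subset P$, regarded over $\pi(P')$. Moreover,
\begin{equation}\label{eq:costalk}
H^m_x(R(\pi,K))\cong\bigoplus_{i+j=m}\Hom\big(\tilde H_i(\pi^{-1}(x)),H^j_x(K)\big).
\end{equation}
\end{proposition}

\begin{proof}
By the fiberwise Poincar\'e lemma, $\Omega(\pi,K)$ represents $\Rd\pi_*\pi^{-1}\cK$. As $\pi$ is a submersion, $\pi^!\cK\cong\omega_\pi\otimes\pi^{-1}\cK$ with $\omega_\pi$ invertible. Verdier duality \cite[\S\S3.1, 3.3]{KS} then gives
\[
\Rd\pi_*\pi^{-1}\cK\cong \Rd\mathcal Hom(\Rd\pi_!\,\omega_\pi,\cK),
\]
and $\pi^*$ corresponds to the transpose of the trace. Hence $R(\pi,K)\cong\Rd\mathcal Hom(\cA,\cK)$. Since $\pi^*$ is split injective, $H^m(R(\pi,K))$ and $\Ext^m(\cA,\cK)$ are the same quotient of $H^m(\Omega(\pi,K))$. This identification is therefore compatible with restriction to $P'$. Taking supports in $x$ gives $\Rd\!\Hom(\cA_x,\Rd\Gamma_x\cK)$, which proves \eqref{eq:costalk}.

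Next we claim that $\Ext^a(\cdot,\cS)=0$ for $a\ge2$ and every sheaf $\cS$ of $C^\infty_M$-modules. Embed $\cS$ in a flabby sheaf $\mathcal I$. Since $H^1(U,\cS)=0$ for all open $U$, the quotient $\mathcal I/\cS$ is flabby as well. Flabby sheaves of vector spaces are injective, by Baer's criterion: the sheaves $\R_U$ generate the category, and their subsheaves are the $\R_{U'}$ with $U'\subset U$ open. The claim follows.

In particular the connecting maps of the truncation triangles of $\cK$ vanish, since they lie in groups $\Ext^{j-l+1}(\cS^j,\cS^l)$ with $l<j$. Fix a resulting isomorphism $\cK\cong\bigoplus_j\cS^j[-j]$ in the derived category. For each $j$, the spectral sequence $\Ext^a(\cH_i,\cS^j)\Rightarrow\Ext^{a+i}(\cA,\cS^j)$ is natural in $\cA$ and has only the columns $a=0,1$. This gives \eqref{eq:uct}.
\end{proof}

\begin{proposition}\label{crit}
Let $n\ge0$. The complex $R(\pi,K)$ is $n$-acyclic if and only if
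\begin{enumerate}
\item[$(A_n)$] $\beta(x)+\delta(x)>n$ for every $x\in M$, and
\item[$(B_n)$] $\Hom(\cH_i,\cS^j)=0$ whenever $i+j=n$.
\end{enumerate}
In that case $R(f^*\pi,f^*K)$ is $n$-acyclic for every submersion $f:N\to M$.
\end{proposition}

\begin{proof}
Suppose that $R=R(\pi,K)$ is $n$-acyclic. Then \eqref{eq:uct} gives $(B_n)$. The cohomology sheaves of $R$ in degrees $\le n$ are $C^\infty_M$-modules without global sections, so they vanish. Thus $R$ is $n$-acyclic over every open set. Using $M$ and $M\setminus x$, we get $H_x^m(R)=0$ for $m\le n$. By \eqref{eq:costalk}, this is $(A_n)$. The converse is proved in the Appendix.

The last claim is local on $N$, so we may take $N=U\times\R^l$ with $U\subset M$ open. The pulled back complex is then $C^\infty(\R^l,R|_U)$. For $m\le n$, the differential of $R|_U$ maps onto the Fr\'echet space of $m$-cocycles. Smooth maps from $\R^l$ lift along continuous linear surjections of Fr\'echet spaces, by Grothendieck's theorem \cite[Ch.~43--44]{Tr}. This proves the claim.
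\end{proof}

Sequence \eqref{eq:uct} explains the meaning of $(B_n)$: the morphisms $\cH_i\to\cS^j$ are the possible periods of fiberwise cocycles.

\subsection{Reduction to the source map}

We recall Crainic's double complex \cite{Cr}, \cite[\S3]{LBM}. Let $B_p\G$ be the manifold of composable $p$-tuples. Let $\kappa:E_p\G=B_{p+1}\G\to B_p\G$ forget the first arrow, with $\kappa=\sour$ for $p=0$. This is a map of simplicial manifolds. In degree $p$ it is the pullback of $\sour$ along the submersion $\tar_p(g_1,\dots,g_p)=\tar(g_1)$, where $\tar_0$ is the identity.

The fiberwise forms for $\kappa$ make up a double complex $D^{p,q}(\G)$, functorial in $\G$. The inclusion of $CE(\g)$ as the invariant forms in $D^{0,\bullet}(\G)$ is a quasi-isomorphism onto $\Tot D(\G)$. Under it, $\kappa^*:C(\G)\to\Tot D(\G)$ induces the Van Est map in cohomology, up to a sign depending on the degree.

Apply this to $\V$, take $k$-homogeneous parts and put
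\[
Q_k(\V)=\Tot D_k(\V)/\kappa^*C_k(\V).
\]
We obtain an exact sequence
\begin{equation}\label{les}
\cdots\to H^m_k(\V)\xrightarrow{\VE_k}H^m_k(\vv)\to H^m(Q_k(\V))\to H_k^{m+1}(\V)\to\cdots .
\end{equation}
So $\VE_k$ is $n$-connected exactly when $Q_k(\V)$ is $n$-acyclic.

\begin{proposition}\label{ss}
For every VB-groupoid there is a first quadrant spectral sequence
\[
E_1^{p,m}=H^m\big(R(\tar_p^*\sour,\tar_p^*K_k)\big)\ \Longrightarrow\ H^{p+m}(Q_k(\V)),
\]
natural for morphisms of VB-groupoids covering the identity of $\G$.
\end{proposition}

\begin{proof}
For a vector bundle $L$ over $B_p\G$, or a non-negatively graded complex of them, write $R_p(L)=R(\kappa,L)$. Each $B_p\V$ is a vector bundle over $B_p\G$, and the simplicial operators are linear. So we can form
\[
\mathcal R(\V)=\Tot_p R_p\big(S^k(B_p\V)^*\big).
\]
We will use the following remark.
\begin{itemize}
\item[$(*)$] Let two morphisms $\V_1\to\V_2$ over the identity be related by a natural isomorphism which is linear and lies over the units of $\G$. Then they induce homotopic maps on $\mathcal R$, and likewise on $C_k$.
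\end{itemize}
Indeed, the associated simplicial homotopy consists of vector bundle maps $B_p\V_1\to B_{p+1}\V_2$ covering the degeneracies of $B\G$. Such maps act on our complexes by pullback.

\smallskip
\emph{Step 1: $\mathcal R(\V)$ computes $Q_k(\V)$.} Projecting the first arrow to $\G$ gives a simplicial map
\[
E_p\V\longrightarrow E_p\G\times_{B_p\G}B_p\V
\]
over $B_p\V$. It is a surjective map of vector bundles over $E_p\G$. The $k$-homogeneous fiberwise forms on its target are $\Omega(\kappa,S^k(B_p\V)^*)$. For fixed $p$, choose a linear splitting and scale the kernel to zero. This homotopy lies over $B_p\V$ and commutes with $h_\lambda$. Hence pullback to $D^{p,\bullet}_k(\V)$ is a quasi-isomorphism. It is the identity on the subspace $C_k^p(\V)$, so it induces a natural quasi-isomorphism $\mathcal R(\V)\to Q_k(\V)$.

\smallskip
\emph{Step 2: a second simplicial direction.} Let $\V^{[r]}$ be the following VB-groupoid over $\G$. Its objects over $x$ are the strings of $r$ composable arrows in $\V_x$. Its arrows over $g$ are the commutative ladders between two strings, with all $r+1$ rungs lying over $g$. A ladder is determined by the two strings and its first rung. So $\V^{[r]}$ is the pullback groupoid of $\V$ along the first vertex map $B_r(\V|_M)\to E$; in particular it is smooth. As $r$ varies, the $\V^{[r]}$ form a simplicial VB-groupoid over $\G$.

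Constant strings define $\iota:\V\to\V^{[r]}$, and the first vertex defines a left inverse. The other composite is isomorphic to the identity as in $(*)$, through the ladder from a string to the constant string on its first vertex. Thus $\iota^*:\mathcal R(\V^{[r]})\to\mathcal R(\V)$ is a quasi-isomorphism for each $r$. The total complex of the constant cosimplicial object $\mathcal R(\V)$ projects quasi-isomorphically onto $\mathcal R(\V)$. We conclude that $\Tot_r\mathcal R(\V^{[r]})$ computes $Q_k(\V)$.

Filter this complex by $p$. The graded pieces are the complexes $R_p(L_p)$, where $L_p$ is the complex of vector bundles over $B_p\G$ given by $L_p^r=S^k(B_p\V^{[r]})^*$.

\smallskip
\emph{Step 3: the graded pieces.} Fix $g\in B_p\G$ and let $x=\tar_p(g)$. The fiber of $B_p\V^{[\bullet]}$ over $g$ is the nerve of a linear groupoid $\Gamma_g$. Its objects are the lifts of $g$ to $B_p\V$, and its arrows are the natural transformations between lifts that lie over units. Evaluation at the first vertex is a linear functor $\Gamma_g\to\V_x$, fully faithful and surjective on objects. A linear section on objects provides a linear quasi-inverse. By $(*)$ over a point, $C_k(\V_x)\to C_k(\Gamma_g)=L_p|_g$ is a quasi-isomorphism.

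The Van Est map $C_k(\V_x)\to K_k|_x$ is a quasi-isomorphism as well, by \cite{CD} applied to a VB-groupoid over a point. All these maps are natural and depend smoothly on $g$. So $L_p$ and $\tar_p^*K_k$ are joined by a natural zigzag of maps of complexes of vector bundles, each a quasi-isomorphism on every fiber.

Such a map is a homotopy equivalence. Indeed, its cone is fiberwise exact and bounded below, so its differentials have constant rank and it splits. As $R_p$ is additive, $R_p(L_p)$ and $R_p(\tar_p^*K_k)$ have the same cohomology. This identifies $E_1$.
\end{proof}

Suppose that $\G$ acts on $N$ along a submersion $\mu:N\to M$. Let $\V_N$ be the pullback of $\V$ along $\G\ltimes N\to\G$. The source map of $\G\ltimes N$ is $\mu^*\sour$, and the Koszul complex of $\V_N$ is $\mu^*K_k$. For $N=M$ we recover $\V$. For $N=\G$, with the action by left translations, the Van Est map can be identified completely.

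\begin{lemma}\label{univ}
The map $\VE_k$ of $\V_\G$ is $n$-connected if and only if $R(\sour,K_k)$ is $n$-acyclic.
\end{lemma}

\begin{proof}
Identify $\G\ltimes\G$ with the groupoid of pairs $(a,b)$ such that $\sour(a)=\sour(b)$. Then $\V_\G$ is the pullback of $\V$ along $(a,b)\mapsto ab^{-1}$. Let $\V'$ be the pullback of $\V$ along $(a,b)\mapsto 1_{\sour(a)}$. Choose a smooth linear splitting $\ell_a:E_{\sour(a)}\to\V|_a$ of $\sour_\V$. The formula
\[
(a,b,u)\longmapsto\big(a,\,b,\ \ell_a(\tar_\V u)\cdot u\cdot\ell_b(\sour_\V u)^{-1}\big)
\]
defines a morphism $\V'\to\V_\G$ over the identity.

Over the unit $(a,a)$ this is a functor $\V_{\sour(a)}\to\V_{\tar(a)}$. It is fully faithful, being a conjugation. It is essentially surjective because $\tar_\V:\V|_a\to E_{\tar(a)}$ is onto. So it induces isomorphisms on $\ker\partial$ and $\coker\partial$. By \eqref{fiber}, it induces a fiberwise quasi-isomorphism, hence a homotopy equivalence, of Koszul complexes. By Proposition \ref{ss}, $Q_k(\V')$ and $Q_k(\V_\G)$ have the same cohomology.

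Now $\V'$ is the pullback groupoid of $\V|_M$ along the surjective submersion $\sour^*E\to E$. By Morita invariance of differentiable cohomology \cite[Thm.~1]{Cr}, the map $H_k(\V|_M)\to H_k(\V')$ is an isomorphism. The Lie algebroid of $\V'$ is the fiber product over $M$ of $\ker T\sour$ with that of $\V|_M$. Its $k$-homogeneous complex is $\Omega(\sour,K_k)$, and the induced map from $\Gamma(K_k)$ is $\sour^*$. Finally, $\VE_k$ is a quasi-isomorphism for $\V|_M$ by \cite{CD}, since the source fibers of $M\toto M$ are points. By naturality, $\VE_k$ for $\V'$ is identified in cohomology with $\sour^*$.
\end{proof}

\subsection{The Van Est theorem in its exact range}

From now on, $\beta$ and $\cH_i$ refer to the source map of $\G$, while $\delta$, $\eps$ and $\cS^j$ refer to $K_k$.

\begin{theorem}\label{main}
Let $\V$ be a VB-groupoid over $\G\toto M$ and let $k,n\ge0$. The following are equivalent.
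\begin{enumerate}
\item[(a)] $\beta(x)+\delta(x)>n$ for all $x\in M$, and $\Hom(\cH_i,\cS^j)=0$ whenever $i+j=n$.
\item[(b)] The map $\VE_k$ of $\V_N$ is $n$-connected for every action of $\G$ along a submersion $N\to M$.
\item[(c)] The map $\VE_k$ of $\V_\G$ is $n$-connected.
\end{enumerate}
In particular, under (a),
\[
\VE_k:H^p_k(\V)\longrightarrow H^p_k(\vv)
\]
is an isomorphism for $p\le n$ and is injective for $p=n+1$. Its image in degree $n+1$ is the kernel of the natural map $H^{n+1}_k(\vv)\to H^{n+1}(R(\sour,K_k))$.
\end{theorem}

\begin{proof}
By Proposition \ref{crit}, (a) holds if and only if $R(\sour,K_k)$ is $n$-acyclic. By Lemma \ref{univ}, this is equivalent to (c). Clearly (b) implies (c).

Assume (a). Apply the last part of Proposition \ref{crit} to the submersions $B_p(\G\ltimes N)\to N\to M$. It shows that the spectral sequence of $\V_N$ has $E_1^{p,m}=0$ for $m\le n$. Hence $Q_k(\V_N)$ is $n$-acyclic, which is (b).

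For $N=M$, the same vanishing embeds $H^{n+1}(Q_k(\V))$ in $E_1^{0,n+1}=H^{n+1}(R(\sour,K_k))$. The last claim now follows from \eqref{les}.
\end{proof}

Consequently, (a) is the weakest hypothesis that implies the Van Est theorem in degrees $\le n$ and is inherited by the $\V_N$. In practice it can be checked using $\eps$ instead of $\delta$.

\begin{corollary}\label{cor:eps}
Let $n_0=\min_{x\in M}\big(\beta(x)+\eps(x)\big)$. Then (a) holds for all $n<n_0$. If $n_0$ is finite, (a) holds for $n=n_0$ exactly when $(B_{n_0})$ does. If $\partial$ is real analytic, (a) fails for all $n>n_0$.
\end{corollary}

\begin{proof}
Let $n<n_0$. Lemma \ref{depth}(i) gives $(A_n)$. If $i+j=n$, then at each point either $i<\beta(x)$ or $j<\eps(x)$. So one of the stalks $(\cH_i)_x$ and $\cS^j_x$ vanishes, which gives $(B_n)$.

Now assume $(B_{n_0})$, and let $x$ satisfy $\beta(x)+\eps(x)=n_0$. The sheaf $\cH_{\beta(x)}$ maps onto the skyscraper sheaf $\R_x$. A non-zero section of $\cS^{\eps(x)}$ supported at $x$ would therefore contradict $(B_{n_0})$. So $\delta(x)>\eps(x)$ by Lemma \ref{depth}(i), and $(A_{n_0})$ follows. The last claim is a consequence of Lemma \ref{depth}(iii).
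\end{proof}

The theorem of \cite{CD} corresponds to the estimates $\beta\ge p_0+1$ and $\eps\ge0$. Here are three cases in which its conclusion improves.

\begin{corollary}\label{cor:three}
Suppose that the source fibers of $\G$ are homologically $p_0$-connected.
\begin{enumerate}
\item[(i)] If $\partial$ is onto, then $\VE_k$ is $(p_0+k)$-connected.
\item[(ii)] If $k\ge1$ and $\partial$ is onto on a dense set, then $\VE_k$ is $(p_0+1)$-connected.
\item[(iii)] If $H_{p_0+1}(\sour^{-1}(x))=0$ for a dense set of points $x$, then $\VE_k$ is $(p_0+1)$-connected, for all $\V$ and $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{fiber} and Lemma \ref{depth}(ii), we have $\eps\ge k$ in case (i) and $\eps\ge1$ in case (ii). In case (iii), $n_0\ge p_0+1$ and $\cH_i=0$ for $i\le p_0$. So it suffices to show that $\Hom(\cH_{p_0+1},\cS^0)=0$. Any such morphism sends a local section to a smooth section of $K_k^0$ vanishing on a dense set, hence to zero.
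\end{proof}

\section{Examples and representations up to homotopy}\label{sec:ex}

\subsection{Examples}

The first three examples have $k=0$, where $\VE_0$ is the ordinary Van Est map of $\G$.

\begin{example}\label{ex:su2}
Let $\G=\{(t,a,b)\in\R\times\mathbb C^2:|a|^2+t^2|b|^2=1\}$. This is a bundle of groups over $\R$ for the product
\[
(a,b)(a',b')=(aa'-t^2b\,\overline{b'},\ ab'+b\,\overline{a'}).
\]
Its fibers are $S^3$ for $t\neq0$ and $S^1\times\mathbb C$ for $t=0$. By Corollary \ref{cor:three}(iii), the Van Est map is $1$-connected.

It is not onto in degree $2$. Let $\theta_1,\theta_2,\theta_3$ be the right-invariant fiberwise forms equal to $d\,\mathrm{Im}\,a$, $d\,\mathrm{Re}\,b$, $d\,\mathrm{Im}\,b$ at the units. Then $d\theta_1=\pm2t^2\theta_2\wedge\theta_3$, and $\theta_2\wedge\theta_3$ is closed. If its class came from $\G$, the double complex would give $\theta_2\wedge\theta_3=d\eta$ for a fiberwise form $\eta$. For $t\ne0$, the form $\theta_1\mp2t^2\eta$ is then closed on $S^3$. Integrating over the circle $b=0$ gives $2\pi=\pm2t^2\oint\eta$, which is impossible as $t\to0$.

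The obstruction lies in the $\Ext^1$ term of \eqref{eq:uct}. For submersions, examples of this kind appear in \cite{Al,Me}.
\end{example}

\begin{example}
Condition (a) can hold when \emph{no} source fiber is homologically $n$-connected. Let $n\geq1$, and let $f:\R\to\R$ be increasing, with jumps exactly at the rationals. Remove from $\R\times\R^{n+1}$ the closed set of points $(x,f(x^\pm),0,\dots,0)$, and let $\pi:P\to\R$ be the projection of what remains. Every fiber is $\R^{n+1}$ minus one or two points, so $\beta=n$.

Let $\phi:\cH_n\to C^\infty_\R$ be a morphism, and let $\gamma$ be the section of $\cH_n$ given by large spheres. At a rational $x$, a small sphere around $f(x^-)$ defines a local section equal to $\gamma$ to the left of $x$ and to $0$ to the right. Its image under $\phi$ is continuous, so $\phi(\gamma)(x)=0$. Hence $\phi(\gamma)=0$. Since $\gamma$ generates the stalks at all irrational points, $\phi=0$.

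So $\pi$ satisfies $(A_n)$ and $(B_n)$. By Proposition \ref{crit}, so does the source map $\pi^*\pi$ of the groupoid $P\times_\R P\toto P$.
\end{example}

\begin{example}\label{ex:rp2}
Let $\G$ be the fundamental groupoid of $\R P^2$. Both $H^\bullet(\G)=H^\bullet(\mathbb Z/2;\R)$ and $H^\bullet(\g)=H^\bullet_{dR}(\R P^2)$ are $\R$ in degree zero, so the Van Est map is an isomorphism. The source fibers are $2$-spheres, and $(B_2)$ fails. Thus (b) cannot be replaced by its single case $N=M$.
\end{example}

\begin{example}
The depth can be large at a point where $\partial$ vanishes. Let $H$ be a Lie group and $\G=H\times\R^m\toto\R^m$ the constant bundle of groups. Let $\V=H\times(C\ltimes E)$, where $C$ and $E$ are trivial of ranks $m$ and $1$, and $\partial_x c=\langle x,c\rangle$. For $k\ge m$, the complex $K_k$ is the Koszul complex of the coordinate functions, up to non-zero constants. Its only cohomology sheaf is $\cS^m=\R_0$. If $H$ is homologically $p_0$-connected, then $\VE_k$ is $(p_0+m)$-connected.
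\end{example}

\subsection{Representations up to homotopy}

Consider a representation up to homotopy of $\G$ on a complex $\cE=(\cE_{-1}\to\cE_0)$. By \cite[\S3]{CD}, its Van Est map $H^p(\G,\cE)\to H^p(\g,\cE)$ is identified with $\VE_1$ in degree $p+1$ for a VB-groupoid with side $\cE_{-1}^*$ and core $\cE_0^*$. The complex $K_1$ is then $\cE_{-1}\to\cE_0$, up to sign, placed in degrees $0$ and $1$.

Let $Z_1\subset M$ be the set where $\cE_{-1}\to\cE_0$ is not bijective. Let $Z_0\subset Z_1$ be the closure of the interior of the set where it is not injective.

\begin{corollary}
Suppose that the source fibers are homologically $n$-connected over $Z_1$ and homologically $(n+1)$-connected over $Z_0$. Then $H^p(\G,\cE)\to H^p(\g,\cE)$ is an isomorphism for $p\le n$ and is injective for $p=n+1$.
\end{corollary}

\begin{proof}
By Lemma \ref{depth}(ii), we have $\eps=\infty$ off $Z_1$ and $\eps\ge1$ off $Z_0$. So $\beta+\eps>n+1$ everywhere, and Corollary \ref{cor:eps} applies.
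\end{proof}

In \cite{AS,CD}, this conclusion requires every source fiber to be $(n+1)$-connected.

For $\V=T^*\G$, the complex $K_1$ is the anchor $\g\to TM$, and $\VE_1$ is the Van Est map in deformation cohomology \cite[\S3.1]{CD}. If the anchor is injective on a dense set and the source fibers are homologically $p_0$-connected, then $H^p_{\rm def}(\G)\cong H^p_{\rm def}(\g)$ for all $p\le p_0+1$.

\section{Differential forms with values in a representation}\label{sec:forms}

Let $F$ be a representation of $\G$ and fix $q$. We consider the Van Est map of \cite[\S4]{CD},
\[
\VE_\Omega:\Omega^q(B_\bullet\G,\tar^*F)\longrightarrow W^{\bullet,q}(\g,F),
\]
with values in the Weil complex. The role of $K_k$ is played by
\[
K_\Omega^j=\Lambda^{q-j}T^*M\otimes S^j\g^*\otimes F,
\]
with differential given by contraction with the anchor. Write $c(x)$ for the codimension of the orbit through $x$.

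\begin{theorem}\label{forms}
If $(\sour,K_\Omega)$ satisfies $(A_n)$ and $(B_n)$, then $\VE_\Omega$ is $n$-connected. This is the case if
\[
\beta(x)+\max\{0,\,q-c(x)\}>n\qquad\text{for all }x\in M .
\]
It is also the case for $n=p_0+1$ if the source fibers are homologically $p_0$-connected and the set $\{x:c(x)<q\}$ is dense.
\end{theorem}

\begin{proof}
Let $\V=(T\G)^{\oplus q}\oplus\tar^*F^*$, and let $z_i$ be the endomorphism of $\V$ that kills the $i$-th summand. By \cite[\S\S4.3--4.4]{CD}, $\VE_\Omega$ is the restriction of $\VE_{q+1}$ to the images of the idempotent
\[
\Pi=\frac1{q!}\sum_{\sigma\in S_q}\mathrm{sgn}(\sigma)\,\sigma^*\circ\prod_{i=1}^{q+1}(1-z_i^*),
\]
where $S_q$ permutes the copies of $T\G$.

The operator $\Pi$ is a linear combination of pullbacks by morphisms over the identity of $\G$. It therefore acts on \eqref{les} and on the spectral sequence of Proposition \ref{ss}. The corresponding summand of $E_1^{p,m}$ is $H^m(R(\tar_p^*\sour,\tar_p^*\Pi K_{q+1}))$. The multilinear part of $K_{q+1}$ is the complex $(T^*M\to\g^*)^{\otimes q}\otimes F$, and the skew-symmetric part of this is $K_\Omega$. So $\Pi K_{q+1}\cong K_\Omega$, and the first claim follows from Proposition \ref{crit}.

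Let $\nu_x$ be the normal space to the orbit and $\g_x$ the isotropy Lie algebra. Taking the same summand in \eqref{fiber} gives
\[
H^j(K_\Omega|_x)=\Lambda^{q-j}\nu_x^*\otimes S^j\g_x^*\otimes F_x,
\]
which vanishes for $j<q-c(x)$. By Lemma \ref{depth}(ii), we have $\eps(x)\ge q-c(x)$, and $\eps\ge1$ everywhere if $\{c<q\}$ is dense. The proof of Corollary \ref{cor:eps} applies to any complex $K$, and yields the remaining claims.
\end{proof}

The $1$-cocycles of the two complexes are the multiplicative forms and the Spencer operators. They are known to correspond when the source fibers are $1$-connected \cite{CSS}.

\begin{corollary}
Let $\G$ be source-connected, and suppose that the orbits of codimension less than $q$ have dense union. Then differentiation is a bijection from $F$-valued multiplicative $q$-forms on $\G$ to $F$-valued Spencer operators of degree $q$ on $\g$.
\end{corollary}

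\begin{proof}
By Theorem \ref{forms} with $p_0=0$, the map $\VE_\Omega$ induces isomorphisms on $H^0$ and $H^1$. On $0$-cochains it is the identity of $\Omega^q(M,F)$. Hence it is bijective on $1$-coboundaries, and so on $1$-cocycles.
\end{proof}

The bound on the codimension is sharp. On the bundle of groups $\R^q\times\R\toto\R^q$, the form $\theta\,dx_1\wedge\dots\wedge dx_q$ is multiplicative, where $\theta$ is the group coordinate. It does not descend to $\R^q\times S^1$. By uniqueness of integration, its Spencer operator does not integrate there.

\appendix
\section{Sufficiency in Proposition \ref{crit}}

Assume $(A_n)$ and $(B_n)$. Write $R=R(\pi,K)$, and write $R_U$ for the same complex over an open set $U\subset M$. All functionals below are continuous and linear. A functional $w$ on $R^m_U$ is represented by a compactly supported distribution on $\pi^{-1}(U)$. So it has compact support in $U$, in the sense that $w(\varphi a)=0$ whenever $\varphi\in C^\infty(U)$ vanishes near a certain compact subset of $U$.

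\subsection{Exactness below the top degree}

\begin{lemma}\label{A1}
We have $H^m(R)=0$ for $m<n$, and $dR^{n-1}$ is closed in $R^n$.
\end{lemma}

\begin{proof}
Let $m<n$, and let $u$ be a functional on $R^m$ that vanishes on $dR^{m-1}$. We claim that $u=v\circ d$ for some functional $v$ on $R^{m+1}$.

Fix $x\in M$ and form the Fr\'echet complex
\[
T^l=R^l\oplus R_{M\setminus x}^{l-1},\qquad D(a,b)=(da,\ a|_{M\setminus x}-db).
\]
Its cohomology is $H_x^\bullet(R)$, which vanishes in degrees $\le n$ by $(A_n)$ and \eqref{eq:costalk}. The functional $(a,b)\mapsto u(a)$ on $T^m$ vanishes on $DT^{m-1}$, which is the space of $m$-cocycles. Moreover $DT^m$ is closed, being the space of $(m+1)$-cocycles. By the open mapping and Hahn--Banach theorems, this functional factors through $D$. Setting $b=0$, we find functionals $v_x$ and $w_x$ with
\[
u(a)=v_x(da)+w_x(a|_{M\setminus x}).
\]

The support of $w_x$ misses a neighborhood $U_x$ of $x$. Hence $u(\varphi a)=v_x(\varphi\,da)$ for all $\varphi$ supported in $U_x$. Choose finitely many functions $\varphi_l$, supported in such sets $U_{x_l}$, with sum $1$ near the support of $u$. Then $v(\cdot)=\sum_l v_{x_l}(\varphi_l\,\cdot)$ satisfies $u=v\circ d$, proving the claim.

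The claim has two consequences for each $m<n$. First, every functional that kills the $m$-coboundaries kills the $m$-cocycles. So the coboundaries are dense in the cocycles. Second, the range of the transpose of $d:R^m\to R^{m+1}$ is the annihilator of $dR^{m-1}$, which is weak-$*$ closed. By the closed range theorem for Fr\'echet spaces \cite[Thm.~26.3]{MV}, $dR^m$ is closed. Together these prove the lemma.
\end{proof}

\subsection{The top degree}

By Lemma \ref{A1}, it remains to show that every $n$-cocycle of $R$ is a limit of coboundaries. Since $\pi^*$ is split, such a cocycle is represented by a cocycle $\alpha\in\Omega^n(\pi,K)$. We use product neighborhoods as in \cite{Bu,Me}.

Fix a compact set $X\subset P$. Given $x\in M$, choose a non-empty relatively compact open set $Y\subset\pi^{-1}(x)$ containing $X\cap\pi^{-1}(x)$. Choose also an Ehresmann connection. Parallel transport along the rays of a small coordinate ball $U$ around $x$ gives an open embedding $U\times Y\to P$ over $U$. After shrinking $U$, its image contains $X\cap\pi^{-1}(U)$.

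By $(B_n)$, the class of $\alpha$ has zero image in the $\Hom$ term of \eqref{eq:uct}. The same is then true of its restriction to $U\times Y$. For the projection $U\times Y\to U$, the sheaves $\cH_i$ are constant. So the $\Ext^1$ term is a product of groups $H^1(U,\cS^j)$, all of which vanish. Therefore
\[
\alpha|_{U\times Y}=\pi^*b_U+d\eta_U
\]
for some $b_U\in\Gamma(U,K^n)$ and some fiberwise cochain $\eta_U$ on $U\times Y$.

Take a locally finite partition of unity $\varphi_U$ subordinate to these balls. Choose $\chi_U\in C_c^\infty(U\times Y)$ equal to $1$ near the compact set $X\cap\pi^{-1}(\mathrm{supp}\,\varphi_U)$. The differential is $C^\infty(M)$-linear, so
\[
\alpha-\pi^*\Big(\sum_U\varphi_Ub_U\Big)-d\Big(\sum_U\varphi_U\chi_U\eta_U\Big)
\]
vanishes near $X$. Letting $X$ exhaust $P$, we see that the image of $\alpha$ in $R^n$ is a limit of coboundaries. By Lemma \ref{A1} it is a coboundary, and $H^n(R)=0$. \qed

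\end{document}
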